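\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\def\P{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Sequential testing without a sufficient statistic]{Bayesian sequential composite hypothesis testing without a sufficient statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Bayesian sequential tests of one-sided hypotheses based on observations with monotone likelihood ratios. We prove that multiplying the prior by a unimodal function cannot lower the optimal cost by more than the change in the probability of the alternative. Hence, at a fixed posterior probability, the cost is non-decreasing in time in every such model with unimodal likelihood functions. Under mild regularity conditions, unimodality is also necessary. Time monotonicity was conjectured for exponential families by Ekstr\"om and Wang and proved for these families by Bayraktar and Wang. Our argument needs no sufficient statistic and covers, for instance, all log-concave location families. For exponential families we show in addition that the stopping boundaries are strictly monotone until they meet, unless the prior has only two support points.
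\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be an unknown real parameter with prior distribution $\mu$, and let $X_1,X_2,\dots$ be independent and identically distributed given $\Theta$. The observations can be bought one at a time, at a price $c>0$ each, in order to decide between
\begin{align*}
H_0:&\quad \Theta\le\theta_0,\\
H_1:&\quad \Theta>\theta_0.
\end{align*}
A \emph{test} consists of an almost surely finite stopping time $\tau\ge0$ for the filtration $\mathcal F_n=\sigma(X_1,\dots,X_n)$ and an $\mathcal F_\tau$-measurable decision $d\in\{0,1\}$. The smallest attainable cost is
\begin{equation}\label{V}
V(\mu):=\inf_{(\tau,d)}\big\{\P_\mu(d=1,\Theta\le\theta_0)+\P_\mu(d=0,\Theta>\theta_0)+c\,\E_\mu[\tau]\big\}.
\end{equation}

Write $\pi(\mu):=\mu((\theta_0,\infty))$, let $\mu_n$ be the posterior distribution after $n$ observations, and put $\Pi_n:=\pi(\mu_n)$. Suppose that the data have brought $\Pi_n$ back to an earlier value $\Pi_m$. This suggests that $\Theta$ is close to $\theta_0$, so one expects the remaining problem to be harder than before: $V(\mu_n)\ge V(\mu_m)$. This property is called \emph{time monotonicity}. It is what makes the optimal stopping boundaries for $\Pi$ move inwards.

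In an exponential family, the pair $(n,\Pi_n)$ determines $\mu_n$, and the question concerns a one-dimensional Markov chain. No such reduction is available for a location parameter observed in logistic or Laplace noise, where the minimal sufficient statistic is the whole ordered sample. Our aim is to determine when time monotonicity holds in models of this kind.

\subsection{Literature review}
For a two-point prior, the solution of \eqref{V} is a sequential probability ratio test, see \cite{WW} and \cite{S}. For exponential families and general priors, Sobel \cite{So} showed that one may restrict attention to tests given by two boundaries for the sufficient statistic. Brown, Cohen and Strawderman \cite{BCS} extended this result. In a technology adoption problem with general signals having monotone likelihood ratios, Ulu and Smith \cite{US} proved that values and optimal policies are monotone in the likelihood ratio order of the prior. These results compare distributions whose density ratio is \emph{monotone}, so they do not compare two different posteriors with the same value of $\Pi$.

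Time monotonicity for the drift of a Brownian motion was obtained in \cite{EV} for testing and in \cite{EKV} for estimation. Yu \cite{Y} proved related comparisons between priors with equal means in bandit problems. In discrete time, Ekstr\"om and Wang \cite{EW} showed that in an exponential family the cost is concave in $\Pi$. They proved time monotonicity for Gaussian, Bernoulli and binomial observations, and for certain models in which one hypothesis is simple. They conjectured it for all exponential families and all priors \cite[Conjecture 6.1]{EW}.

The closest work to ours is that of Bayraktar and Wang \cite{BW}, who settled this conjecture under integrability conditions. For exponential families and any non-decreasing $T$, they show that the transition laws of $\E[T(\Theta)|\mathcal F_n]$ decrease in convex order with $n$ and preserve convexity. They also note in \cite[Remark 3.1]{BW} that the convex order comparison extends to other log-concave reweightings and to other fixed future experiments with a monotonicity property. The passage from a fixed experiment to a stopping problem, however, is a backward induction in the scalar state, and so it depends on the Markovian reduction.

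\subsection{Our contribution}
We replace the exponential family by the assumption of monotone likelihood ratios. Our main result, Theorem~\ref{main}, gives
\begin{equation}\label{intro}
V(\mu^f)\ \ge\ V(\mu)-|\pi(\mu^f)-\pi(\mu)|,\qquad \mu^f(du):=\frac{f(u)\mu(du)}{\int f\,d\mu},
\end{equation}
for every prior $\mu$ and every unimodal $f\ge0$ for which $\mu^f$ is defined. Comparing distributions through a unimodal density ratio is an idea of Whitt \cite{W}. The theorem also allows observations that are not identically distributed, time-dependent prices, and any two terminal losses whose difference is monotone.

Taking $f$ to be a likelihood function gives time monotonicity whenever likelihoods are unimodal, and we show that this condition cannot be weakened. Concavity of the cost and convex ordering of posterior statistics also follow from the theorem, without exponential structure. Even for exponential families, \eqref{intro} goes beyond log-concave reweightings, and there we also sharpen time monotonicity to a strict inequality. We treat only discrete time and two terminal decisions, so we do not generalise the other stopping problems or the L\'evy models of \cite{BW}.

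Since there is no scalar state variable, our induction does not run over value functions. It runs over the expected gain of an optimal test, viewed as a function of the true parameter. We show that this function is convex in an averaged sense, and that its chords turn in one direction as the prior increases.

Section~\ref{prel} describes the model. Section~\ref{finite} contains the induction, and Section~\ref{comp} the comparison theorem. Time monotonicity is derived in Section~\ref{time}, and Section~\ref{sharp} shows that its assumptions are needed.

\section{Preliminaries on monotone likelihood ratios}\label{prel}

Let $\Theta$ take values in a Borel set $I\subseteq\R$. Under $\P_u:=\P(\cdot\,|\Theta=u)$ the observations are independent, and $X_k$ has a density $p_k(x|u)$ with respect to a $\sigma$-finite measure $\nu_k$ on a Borel subset of $\R$. The densities are finite and jointly measurable. The following assumption is in force everywhere except in Section~\ref{noMLR}.

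\begin{assumption}\label{MLR}
For all $k$, all $x<x'$ and all $u<u'$,
\begin{equation}\label{TP}
p_k(x|u)\,p_k(x'|u')\ge p_k(x'|u)\,p_k(x|u').
\end{equation}
\end{assumption}

We write $\mu(h):=\int h\,d\mu$ and $\mu(h|A):=\mu(h\one_A)/\mu(A)$. A function $f:I\to[0,\infty)$ is \emph{unimodal} if $f(v)\ge f(u)\wedge f(w)$ whenever $u<v<w$. Monotone functions and log-concave functions are unimodal. We call the model \emph{non-degenerate} if all densities are positive and, for each $k$, different values of $u$ give different laws of $X_k$. The next lemma collects standard facts.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] Two non-decreasing functions of the same real random variable have non-negative covariance, whenever it exists. The covariance is positive if neither is almost surely constant. In particular, reweighting a distribution by a non-decreasing density cannot lower the conditional mean of a non-decreasing function on any set.
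\item[(ii)] Grouping the values of $X_k$ into finitely many intervals preserves \eqref{TP}.
\item[(iii)] If $A$ is an upper half-line, then $\beta(u):=\P_u(X_k\in A)$ is non-decreasing. It is strictly increasing if the model is non-degenerate and $0<\beta<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $2\Cov(g(Z),h(Z))=\E[(g(Z)-g(Z'))(h(Z)-h(Z'))]$, where $Z'$ is an independent copy of $Z$. For (ii), integrate \eqref{TP} over two of the intervals. Applied to $A$ and its complement, this gives $(1-\beta(u))\beta(u')\ge\beta(u)(1-\beta(u'))$, that is, $\beta(u')\ge\beta(u)$. In the non-degenerate case, $\beta(u')-\beta(u)$ is the $\P_u$-covariance of $\one_A(X_k)$ and $p_k(X_k|u')/p_k(X_k|u)$, so strictness follows from (i).
\end{proof}

Let the $k$th observation cost $c_k\ge0$, put $C_n:=c_1+\dots+c_n$, and let $T:I\to\R$ be non-decreasing. Here $T(u)$ is the loss from accepting $H_0$ minus the loss from accepting $H_1$. For priors with $\mu(|T|)<\infty$, define
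\begin{equation}\label{U}
U(\mu):=\sup_{(\tau,d)}\E_\mu[T(\Theta)d-C_\tau].
\end{equation}
The choice $T(u)=u-\theta_0$ corresponds to linear losses. For $c_k=c$ and $T=\one_{(\theta_0,\infty)}-\one_{(-\infty,\theta_0]}$ we recover \eqref{V}, since then
\begin{equation}\label{UV}
V(\mu)=\pi(\mu)-U(\mu),\qquad \mu(T)=2\pi(\mu)-1.
\end{equation}

The \emph{gain function} of a test with bounded $\tau$ is
\[
r(u):=T(u)\P_u(d=1)-\E_u[C_\tau].
\]
The expectation in \eqref{U} equals $\mu(r)$, and $r\le T^+:=\max\{T,0\}$. The two tests with $\tau=0$ have gain functions $0$ and $T$.

Let $U_N$ be the supremum in \eqref{U} over tests with $\tau\le N$. Divide $\R$ into finitely many intervals at the points $i2^{-M}$, $|i|\le M2^M$. Let $U_{N,M}$ be the supremum over those tests with $\tau\le N$ that use only the interval into which each observation falls.

\begin{lemma}\label{approx}
We have $U_{N,M}(\mu)\to U_N(\mu)$ as $M\to\infty$, and $U_N(\mu)\to U(\mu)$ as $N\to\infty$. Moreover, $U_N$ and $U$ are convex in $\mu$.
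\end{lemma}

\begin{proof}
Clearly $U_{N,M}\le U_N\le U$. For any test $(\tau,d)$, the expected gain of $(\tau\wedge N,d\one_{\{\tau\le N\}})$ tends to that of $(\tau,d)$, by dominated and monotone convergence. This proves the second limit.

Now let $\tau\le N$. The events $\{\tau=n\}$ and $\{\tau=n,d=1\}$ can be approximated in $\P_\mu$-probability by events $A^M_n$ and $D^M_n$ that depend only on the first $n$ grouped observations. Stop at the first $n$ for which $A_n^M$ occurs, and at time $N$ at the latest. On stopping at $n$, accept $H_1$ if $D_n^M$ occurs. This test agrees with $(\tau,d)$ with probability tending to one. Since $|T(\Theta)|+C_N$ is integrable, the first limit follows.

Finally, $U_N$ and $U=\sup_NU_N$ are suprema of linear functionals $\mu\mapsto\mu(r)$.
\end{proof}

\section{Gain functions in finite models}\label{finite}

In this section $I=\{1,\dots,K\}$ with $K\ge2$, the horizon $N$ is finite, and each $X_k$ takes finitely many values $1,2,\dots$. We assume that all $p_k(x|u)$ are positive, that \eqref{TP} is strict, and that $T$ is strictly increasing with $T(1)<0<T(K)$. All priors give positive mass to every point of $I$.

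A \emph{cut} $j\in\{1,\dots,K-1\}$ divides $I$ into $S_j^-:=\{1,\dots,j\}$ and $S_j^+:=\{j+1,\dots,K\}$. The \emph{chord} of $r:I\to\R$ at the cut $j$ is the affine function $\ell=\ell^j_{\mu,r}$ determined by
\[
\ell\big(\mu(T|S_j^-)\big)=\mu(r|S_j^-),\qquad \ell\big(\mu(T|S_j^+)\big)=\mu(r|S_j^+).
\]
Averaging these equations gives $\ell(\mu(T))=\mu(r)$. The slope of the chord is therefore
\begin{equation}\label{slope}
s_j(\mu,r)=\frac{\Cov_\mu(r,\one_{S_j^+})}{\kappa_j(\mu)},\qquad\text{where }\ \kappa_j(\mu):=\Cov_\mu(T,\one_{S_j^+})>0.
\end{equation}
The \emph{residual} $e:=r-\ell(T)$ has $\mu$-integral zero over each of $S_j^-$ and $S_j^+$. By \eqref{slope}, for every cut $i$,
\begin{equation}\label{tail}
\mu(e\one_{S_i^+})=-\mu(e\one_{S_i^-})=\kappa_i(\mu)\big(s_i(\mu,r)-s_j(\mu,r)\big).
\end{equation}
We say that $r$ is \emph{$\mu$-convex} if $s_1(\mu,r)\le\dots\le s_{K-1}(\mu,r)$.

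\begin{lemma}\label{res}
Let $r$ be $\mu$-convex, with residual $e$ at the cut $j$. If $h$ is non-decreasing on $S_j^+$, then $\mu(he\one_{S_j^+})\ge0$. If $h$ is non-increasing on $S_j^-$, then $\mu(he\one_{S_j^-})\ge0$.
\end{lemma}

\begin{proof}
In the first case, $h\one_{S_j^+}$ is a multiple of $\one_{S_j^+}$ plus a non-negative combination of the $\one_{S_i^+}$ with $i>j$. In the second, $h\one_{S_j^-}$ is a multiple of $\one_{S_j^-}$ plus a non-negative combination of the $\one_{S_i^-}$ with $i<j$. Now apply \eqref{tail}.
\end{proof}

The next lemma concerns a single threshold decision. It is a relative of \cite[Lemma 2.2]{BW}, where the same type of product is integrated against a concave function.

\begin{lemma}\label{prod}
Let $\beta:I\to[0,1]$ be non-decreasing, and let $t\in\R$ satisfy
\begin{equation}\label{cond}
\mu\big((T-t)(1-\beta)\,\big|\,S_j^-\big)\le0\le\mu\big((T-t)\beta\,\big|\,S_j^+\big).
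\end{equation}
Then $r:=(T-t)\beta$ satisfies $s_i(\mu,r)\ge s_j(\mu,r)$ for all $i>j$.
\end{lemma}

\begin{proof}
Put $Z:=T-t$, and let $z^\pm$, $\beta^\pm$ and $r^\pm$ denote the conditional means of $Z$, $\beta$ and $r$ on $S_j^\pm$. Thus $z^-<z^+$, and \eqref{cond} says that $r^-\ge z^-$ and $r^+\ge0$. Write $\ell^j_{\mu,r}(T)=\gamma+\lambda Z$, so that
\begin{equation}\label{gamma}
(z^+-z^-)\gamma=z^+r^--z^-r^+.
\end{equation}
We first show that $\gamma\ge0$.
\begin{itemize}
\item Suppose $z^-\le0\le z^+$. Lemma~\ref{basic}(i) gives $r^\pm\ge z^\pm\beta^\pm$, so \eqref{gamma} is at least $-z^-z^+(\beta^+-\beta^-)\ge0$.
\item Suppose $z^+<0$. Then $Z<0$ on $S_j^-$, so $r^-\le0\le r^+$. Both $z^+r^-$ and $-z^-r^+$ are non-negative.
\item Suppose $z^->0$. Then $Z>0$ on $S_j^+$, so $r^+\le z^+$. Since $r^-\ge z^-$, \eqref{gamma} is again non-negative.
\end{itemize}

The residual is $e=Z(\beta-\lambda)-\gamma$. Let $u<v<w$ and $e(v)>0$. Since $\gamma\ge0$, the non-decreasing functions $Z$ and $\beta-\lambda$ are both positive at $v$ or both negative at $v$. In the first case $e(w)\ge e(v)$, and in the second $e(u)\ge e(v)$. Hence $\{e\le0\}$ is an interval in $I$. It meets $S_j^-$, because $\mu(e\one_{S_j^-})=0$. On $S_j^+$, therefore, the points where $e\le0$ precede those where $e>0$. As $\mu(e\one_{S_j^+})=0$, we get $\mu(e\one_{S_i^+})\ge0$ for $i>j$, and \eqref{tail} completes the proof.
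\end{proof}

For a finite non-empty set $\cR$ of functions on $I$, let $\cR(\mu)$ be the set of maximisers of $\mu(r)$ over $r\in\cR$. We call $\cR$ \emph{regular} if the following two conditions hold for every prior $\mu$.
\begin{itemize}
\item[(R1)] Every $r\in\cR(\mu)$ is $\mu$-convex.
\item[(R2)] There are $\underline r,\overline r\in\cR(\mu)$ such that $s_j(\mu,\underline r)\le s_j(\mu,r)\le s_j(\mu,\overline r)$ for all $r\in\cR(\mu)$ and all cuts $j$.
\end{itemize}
In a Markovian setting one would use that the tangent of a convex value function turns anticlockwise as the state increases. The following lemma is our substitute.

\begin{lemma}\label{turn}
Let $\cR$ be regular, and let $\mu,\mu'$ be priors such that $\mu'/\mu$ is strictly increasing. Let $r\in\cR(\mu)$ and $r'\in\cR(\mu')$, and let $j$ be a cut. Then
\[
\ell^j_{\mu',r'}(z)-\ell^j_{\mu,r}(z)=\lambda(z-t),\qquad z\in\R,
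\]
for some $\lambda\ge0$ and some $t$ with $\mu(T|S_j^-)\le t\le\mu'(T|S_j^+)$.
\end{lemma}

\begin{proof}
We omit the superscript $j$. For $w\in[0,1]$ put
\[
\mu_w:=(1-w)\mu+w\mu',\qquad a_w:=\mu_w(T|S_j^-),\qquad b_w:=\mu_w(T|S_j^+).
\]
If $v<w$, then $\mu_w/\mu_v$ is strictly increasing. Hence $a_0\le a_w<b_w\le b_1$ by Lemma~\ref{basic}(i). Let $\mathcal K$ be the convex cone of affine functions that are non-positive at $a_0$ and non-negative at $b_1$. We must show that $\ell_{\mu',r'}-\ell_{\mu,r}\in\mathcal K$.

Suppose that $v<w$ and $q\in\cR(\mu_v)\cap\cR(\mu_w)$, and put $h:=\mu_w/\mu_v$. We make two observations. The first is that
\begin{equation}\label{move}
\ell_{\mu_w,q}-\ell_{\mu_v,q}\in\mathcal K.
\end{equation}
Indeed, let $e$ be the residual of $q$ under $\mu_v$. The values of the difference in \eqref{move} at $a_w$ and $b_w$ are $\mu_w(e|S_j^-)$ and $\mu_w(e|S_j^+)$. By (R1) we may apply Lemma~\ref{res} to $-h$ on $S_j^-$ and to $h$ on $S_j^+$. Thus the first value is non-positive and the second is non-negative. The difference is therefore non-decreasing and belongs to $\mathcal K$.

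The second observation is that $q$ has the largest slopes in $\cR(\mu_v)$ and the smallest slopes in $\cR(\mu_w)$. To see this, take $\overline r\in\cR(\mu_v)$ as in (R2) and put $\Delta:=\overline r-q$. Then $\mu_v(\Delta)=0$ and $s_i(\mu_v,\Delta)\ge0$ for all $i$. Optimality of $q$ under $\mu_w$, summation by parts and \eqref{slope} give
\[
0\ge\mu_w(\Delta)=\mu_v(h\Delta)=\sum_{i=1}^{K-1}\big(h(i+1)-h(i)\big)\,\kappa_i(\mu_v)\,s_i(\mu_v,\Delta).
\]
Since $h$ is strictly increasing, all $s_i(\mu_v,\Delta)$ vanish. The claim about $\cR(\mu_w)$ follows from the same computation with $v$ and $w$ interchanged, using $\underline r\in\cR(\mu_w)$ and the strictly decreasing function $1/h$.

The function $w\mapsto\max_{q\in\cR}\mu_w(q)$ is a maximum of finitely many affine functions. Hence there are $0=w_0<\dots<w_m=1$ and
\[
q_k\in\cR(\mu_{w_{k-1}})\cap\cR(\mu_{w_k}),\qquad k=1,\dots,m.
\]
With $q_0:=r$ and $q_{m+1}:=r'$,
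\[
\ell_{\mu',r'}-\ell_{\mu,r}
=\sum_{k=1}^m\big(\ell_{\mu_{w_k},q_k}-\ell_{\mu_{w_{k-1}},q_k}\big)
+\sum_{k=0}^m\big(\ell_{\mu_{w_k},q_{k+1}}-\ell_{\mu_{w_k},q_k}\big).
\]
The terms of the first sum lie in $\mathcal K$ by \eqref{move}. In the second sum, $q_k$ and $q_{k+1}$ both belong to $\cR(\mu_{w_k})$, so the $k$th term vanishes at $\mu_{w_k}(T)\in[a_0,b_1]$. Its slope is non-negative by the second observation, applied to $q_{k+1}$ if $k<m$ and to $q_m$ if $k=m$. So these terms lie in $\mathcal K$ as well.
\end{proof}

Define $\cR_N:=\{0,T\}$ and, for $n<N$,
\[
\cQ_n:=\Big\{-c_{n+1}+\sum_xp_{n+1}(x|\cdot)\,r_x:\ r_x\in\cR_{n+1}\Big\},\qquad \cR_n:=\{0,T\}\cup\cQ_n.
\]
Thus $\cR_n$ consists of the gain functions of the tests that start at time $n$, and $U_N(\mu)=\max_{r\in\cR_0}\mu(r)$.

\begin{theorem}\label{reg}
Each $\cR_n$ is regular, and every $r\in\cR_n(\mu)$ satisfies
\begin{equation}\label{bounds}
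0\le s_1(\mu,r)\le\dots\le s_{K-1}(\mu,r)\le1.
\end{equation}
\end{theorem}

\begin{proof}
All slopes of the function $0$ equal $0$, and all slopes of $T$ equal $1$. This settles the case $n=N$. Suppose that $\cR_{n+1}$ is regular. We first prove that $\cQ_n$ is regular.

Fix $\mu$, and write $p_x:=p_{n+1}(x|\cdot)$ and $\mu_x:=p_x\mu/\mu(p_x)$. For $r=-c_{n+1}+\sum_xp_xr_x$ and $A\subseteq I$,
\begin{equation}\label{sum}
\mu(r\one_A)=-c_{n+1}\mu(A)+\sum_x\mu(p_x)\,\mu_x(r_x\one_A).
\end{equation}
Taking $A=I$ shows that $r\in\cQ_n(\mu)$ if and only if $r_x\in\cR_{n+1}(\mu_x)$ for all $x$. By \eqref{slope}, among functions with a common mean, the slopes at $j$ are ordered in the same way as the integrals over $S_j^+$. Taking $A=S_j^+$ in \eqref{sum} therefore proves (R2) for $\cQ_n$: choose every $r_x$ with smallest slopes, or every $r_x$ with largest slopes.

To prove (R1), let $r\in\cQ_n(\mu)$ and fix cuts $j<i$. Let $\ell_x$ and $e_x$ be the chord and the residual of $r_x$ under $\mu_x$ at the cut $j$. Since $\mu_x/\mu_{x-1}$ is strictly increasing, Lemma~\ref{turn} gives
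\begin{equation}\label{pivot}
\ell_x(z)-\ell_{x-1}(z)=\lambda_x(z-t_x),\qquad \mu_{x-1}(T|S_j^-)\le t_x\le\mu_x(T|S_j^+),
\end{equation}
with $\lambda_x\ge0$. Put $\beta_x:=\sum_{y\ge x}p_y$, which is non-decreasing by Lemma~\ref{basic}(iii). Inserting $r_x=\ell_x(T)+e_x$ and summing by parts, we get
\begin{equation}\label{decomp}
r=\big(\ell_1(T)-c_{n+1}\big)+\sum_{x\ge2}\lambda_x(T-t_x)\beta_x+\sum_xp_xe_x.
\end{equation}
We check that the linear functional $s_i(\mu,\cdot)-s_j(\mu,\cdot)$ is non-negative on every term of \eqref{decomp}.
\begin{itemize}
\item It vanishes on the first term, which is an affine function of $T$.
\item The means $\mu_y(T|S_j^\pm)$ are non-decreasing in $y$. Hence \eqref{pivot} gives $\mu((T-t_x)p_y\one_{S_j^-})\le0$ for $y<x$ and $\mu((T-t_x)p_y\one_{S_j^+})\ge0$ for $y\ge x$. Summing over $y$ yields \eqref{cond} for $t_x$ and $\beta_x$. So Lemma~\ref{prod} applies to $(T-t_x)\beta_x$.
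\item The function $p_xe_x$ has $\mu$-integral zero over $I$ and over $S_j^+$. Its integral over $S_i^+$ is non-negative by \eqref{tail}, since $r_x$ is $\mu_x$-convex. Thus $s_i(\mu,p_xe_x)\ge0=s_j(\mu,p_xe_x)$.
\end{itemize}
Hence $r$ is $\mu$-convex, and $\cQ_n$ is regular.

The set $\cR_n(\mu)$ is the union of one or more of the sets
\begin{equation}\label{list}
\{0\},\qquad \cQ_n(\mu),\qquad \{T\},
\end{equation}
so $\cR_n$ satisfies (R1). If $r\in\cR_n(\mu)$, then $\mu(r)\ge\max\{0,\mu(T)\}$. Also $r\le T^+$, so $r(1)\le0$ and $r(K)\le T(K)$. Consequently,
\[
s_1(\mu,r)=\frac{\mu(r)-r(1)}{\mu(T)-T(1)}\ge0,\qquad
s_{K-1}(\mu,r)=\frac{r(K)-\mu(r)}{T(K)-\mu(T)}\le1,
\]
which proves \eqref{bounds}. In view of \eqref{bounds}, we obtain (R2) for $\cR_n$ by taking $\underline r$ from the first, and $\overline r$ from the last, of those sets in \eqref{list} that are contained in $\cR_n(\mu)$.
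\end{proof}

\section{Comparison of prior distributions}\label{comp}

We return to the general setting of Section~\ref{prel}.

\begin{theorem}\label{main}
Let $f$ be unimodal with $0<\mu(f)<\infty$, and let $\mu^f:=f\mu/\mu(f)$. If $T$ is integrable under $\mu$ and $\mu^f$, then
\begin{equation}\label{ineq}
U(\mu^f)\le U(\mu)+\big(\mu^f(T)-\mu(T)\big)^+.
\end{equation}
The same inequality holds for each $U_N$. In particular, \eqref{intro} holds.
\end{theorem}

\begin{proof}
First consider the setting of Section~\ref{finite}, with $f>0$. There is a cut $j$ such that $h:=\mu/\mu^f=\mu(f)/f$ is non-increasing on $S_j^-$ and non-decreasing on $S_j^+$. Take $r\in\cR_0(\mu^f)$, and let $\ell$, $s$ and $e$ be its chord, slope and residual at $j$ under $\mu^f$. By Theorem~\ref{reg} and Lemma~\ref{res}, we have $0\le s\le1$ and $\mu(e)=\mu^f(he)\ge0$. Hence
\[
U_N(\mu)\ge\mu(r)\ge\ell(\mu(T))=U_N(\mu^f)-s\big(\mu^f(T)-\mu(T)\big),
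\]
which gives \eqref{ineq} for $U_N$. We now remove the additional assumptions in three steps.

Suppose only that $\mu$ has finite support and that each observation takes finitely many values. Label the support points and the observed values by consecutive integers, in increasing order. If $T$ does not take both signs on the support, then $U_N(\rho)=(\rho(T))^+$ for $\rho=\mu,\mu^f$, and the inequality is clear. Otherwise, for small $\varepsilon>0$, replace $f$ by $f+\varepsilon$, replace $T(u)$ by $T(u)+\varepsilon u$, and replace $p_k(\cdot|u)$ by the probability vector proportional to
\[
x\mapsto e^{\varepsilon ux}\sum_y\varepsilon^{(x-y)^2}p_k(y|u).
\]
The sum is positive. It satisfies \eqref{TP} by the Cauchy--Binet formula, because the matrix $(\varepsilon^{(x-y)^2})$ has non-negative $2\times2$ minors. The factor $e^{\varepsilon ux}$ makes \eqref{TP} strict. So the case already proved applies to the perturbed data. These converge to the original data as $\varepsilon\to0$, and $U_N$ is a maximum of finitely many continuous functions of the data. The inequality therefore passes to the limit.

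Next let $\mu$ be arbitrary, while each observation still takes finitely many values. There are then finitely many gain functions $r$ with horizon $N$, and $|r|\le|T|+C_N$. By the strong law of large numbers, there are empirical measures $\rho_m$ such that $\rho_m(f)\to\mu(f)$, $\rho_m(r)\to\mu(r)$ and $\rho_m(fr)\to\mu(fr)$ for all these $r$, including $r=T$. The inequality holds for each $\rho_m$ with $\rho_m(f)>0$, and hence for $\mu$.

By Lemma~\ref{basic}(ii), we have now proved \eqref{ineq} for $U_{N,M}$ in the general model. Lemma~\ref{approx} extends it to $U_N$ and $U$. Finally, \eqref{intro} follows from \eqref{UV} and the identity $2a^+-a=|a|$.
\end{proof}

\begin{remark}
If $f$ is non-increasing, then $\mu^f(T)\le\mu(T)$, and \eqref{ineq} reads $U(\mu^f)\le U(\mu)$. So if it is optimal to accept $H_0$ at once under $\mu$, the same is true under $\mu^f$. This special case is the type of monotonicity found in \cite{So}, \cite{BCS} and \cite{US}.
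\end{remark}

The next two corollaries extend the convex order and convexity properties of \cite{EW} and \cite{BW} to all models satisfying Assumption~\ref{MLR}.

\begin{corollary}\label{cx}
In the setting of Theorem~\ref{main}, suppose that $\mu^f(T)=\mu(T)$. Then, for every $N$, the law of $\E_{\mu^f}[T(\Theta)|\mathcal F_N]$ under $\P_{\mu^f}$ is smaller in convex order than the law of $\E_\mu[T(\Theta)|\mathcal F_N]$ under $\P_\mu$.
\end{corollary}

\begin{proof}
With zero prices and with $T-a$ in place of $T$, we have
\[
U_N(\rho)=\E_\rho\big[(\E_\rho[T(\Theta)|\mathcal F_N]-a)^+\big].
\]
Theorem~\ref{main} orders these expectations for every $a\in\R$, and the two laws have the same mean.
\end{proof}

The \emph{tilts} of $\mu$ are the probability measures $\mu^{(y)}(du)\propto e^{yu}\mu(du)$, where $y$ ranges over the interval on which $\int(1+|T(u)|)e^{yu}\mu(du)<\infty$. Suppose that $T$ is not $\mu$-almost surely constant. Then $y\mapsto\mu^{(y)}(T)$ is continuous by dominated convergence, and strictly increasing by Lemma~\ref{basic}(i).

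\begin{corollary}\label{convex}
Both $U(\mu^{(y)})$ and $U_N(\mu^{(y)})$ are convex functions of $z=\mu^{(y)}(T)$.
\end{corollary}

\begin{proof}
Let $\rho:=w\mu^{(y_1)}+(1-w)\mu^{(y_2)}$ with $0<w<1$, and choose $y$ such that $\mu^{(y)}(T)=\rho(T)$. The density $d\rho/d\mu^{(y)}$ is a positive combination of two exponentials. It is thus convex, and its reciprocal is unimodal. Theorem~\ref{main} and Lemma~\ref{approx} give
\[
U(\mu^{(y)})\le U(\rho)\le wU(\mu^{(y_1)})+(1-w)U(\mu^{(y_2)}),
\]
and likewise for $U_N$.
\end{proof}

\begin{example}{\bf (Cauchy priors.)}
Let $I=\R$, and consider Cauchy priors centred at $\theta_0$. For scales $\sigma'<\sigma$, the density ratio is proportional to
\[
\frac{\sigma^2+(u-\theta_0)^2}{\sigma'^2+(u-\theta_0)^2},
\]
which is unimodal but not log-concave. Both priors give $H_1$ probability $1/2$. Hence the cost \eqref{V} is non-increasing in the scale, in any model satisfying Assumption~\ref{MLR}.
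\end{example}

\section{Monotonicity in time}\label{time}

From now on we consider problem \eqref{V}, so $p_k=p$, $\nu_k=\nu$ and $c_k=c>0$. Put $S^+:=I\cap(\theta_0,\infty)$, $S^-:=I\setminus S^+$ and $g(\pi):=\pi\wedge(1-\pi)$, and assume that $0<\pi(\mu)<1$. We use two standard facts about Bayes sequential problems with bounded loss, see \cite[Chapter 7]{F}. The cost satisfies
\begin{equation}\label{bellman}
V(\mu)=\min\big\{g(\pi(\mu)),\ c+\E_\mu[V(\mu_1)]\big\},
\end{equation}
and the stopping time $\tau^*:=\inf\{n\ge0:V(\mu_n)=g(\Pi_n)\}$ is optimal.

\begin{theorem}\label{path}
Let $m<n$, and consider any sample $x_1,\dots,x_n$ for which the posteriors $\mu_m$ and $\mu_n$ are defined. If $u\mapsto\prod_{k=m+1}^np(x_k|u)$ is unimodal, then
\[
V(\mu_n)\ge V(\mu_m)-|\Pi_n-\Pi_m|.
\]
\end{theorem}

\begin{proof}
Apply \eqref{intro} to the prior $\mu_m$, with this product as $f$.
\end{proof}

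To describe stopping boundaries, we embed each posterior in its family of tilts. Let $J_n$ be the interval of values $\pi(\mu_n^{(y)})$. For $\pi\in J_n$, let $\mu_{n,\pi}$ be the tilt of $\mu_n$ that gives $H_1$ probability $\pi$, and set
\[
V_n(\pi):=V(\mu_{n,\pi}).
\]
The function $V_n$ depends on $X_1,\dots,X_n$, and $V_n(\Pi_n)=V(\mu_n)$.

\begin{theorem}\label{bound}
Let $I$ be an interval, and let $u\mapsto p(x|u)$ be positive and log-concave for each $x$. Then the following hold along every sample path on which the posteriors are defined.
\begin{itemize}
\item[(i)] $V_n$ is concave on $J_n$.
\item[(ii)] If $m<n$, then $V_m\le V_n$ on $J_m\cap J_n$.
\item[(iii)] Suppose that $\int e^{yu}\mu(du)<\infty$ for all $y\in\R$. Then $J_n=(0,1)$ and
\[
\C_n:=\{\pi:V_n(\pi)<g(\pi)\}=(b_1(n),b_2(n)),
\]
where $b_1\le1/2$ is non-decreasing and $b_2\ge1/2$ is non-increasing. It is optimal to stop at the first $n$ for which $\Pi_n\notin\C_n$.
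\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Corollary~\ref{convex} and \eqref{UV}. The density of $\mu_{n,\pi}$ with respect to $\mu_{m,\pi}$ is proportional to $e^{yu}\prod_{k=m+1}^np(X_k|u)$ for some $y$. This function is log-concave, so \eqref{intro} gives (ii).

For (iii), note that $\log p(x|\cdot)$ has an affine majorant. Hence all tilts of $\mu_n$ exist. The odds of $H_1$ under $\mu_n^{(y)}$ are
\[
\int_{S^+}e^{y(u-\theta_0)}\mu_n(du)\Big/\int_{S^-}e^{y(u-\theta_0)}\mu_n(du),
\]
and they tend to $\infty$ as $y\to\infty$ and to $0$ as $y\to-\infty$. So $J_n=(0,1)$. By (i), the non-negative function $g-V_n$ is continuous, and it is convex on $(0,1/2]$ and on $[1/2,1)$. It tends to zero at $0$ and $1$, so it is non-decreasing on the first interval and non-increasing on the second. Thus $\C_n$ is either an open interval containing $1/2$ or empty. In the latter case we set $b_1(n)=b_2(n)=1/2$. By (ii), $\C_{n+1}\subseteq\C_n$. Finally, the stated stopping time is $\tau^*$.
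\end{proof}

\begin{example}{\bf (Location parameters.)}
Let $X_k=\Theta+\xi_k$, where the errors are independent of each other and of $\Theta$, with a common log-concave density $h$. Then $p(x|u)=h(x-u)$ satisfies \eqref{TP}, see \cite[Proposition 2.3]{SW}, and is log-concave in $u$. So Theorem~\ref{path} applies for every prior, and Theorem~\ref{bound} applies if $h>0$. This includes logistic, Laplace and Gumbel errors.
\end{example}

\begin{example}{\bf (Grouped observations.)}
In the previous example, suppose that one only learns which of finitely many intervals contains $\Theta+\xi_k$. Assumption~\ref{MLR} holds by Lemma~\ref{basic}(ii). The likelihood of an interval is a convolution of two log-concave functions, and is therefore log-concave \cite{SW}. The same conclusions thus hold in, for instance, the ordered probit and ordered logit models.
\end{example}

In an exponential family $p(x|u)=e^{ux-B(u)}$, the tilts of $\mu_n$ are proportional to $e^{yu-nB(u)}\mu(du)$, whatever the data. Then $V_n(\pi)$ is the deterministic function $V(n,\pi)$ of \cite{EW}, and Theorem~\ref{bound}(ii) is the statement conjectured there and proved in \cite{BW}. To make it strict, we need a strict one-step comparison. In the next lemma, $\Pi_1$ is computed from the prior indicated in the expectation.

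\begin{lemma}\label{strict}
Let the model be non-degenerate. Let $\mu':=\mu^f$ with $f$ unimodal, and suppose that $\mu'\ne\mu$ and $\pi(\mu')=\pi(\mu)=\pi$. If $\phi:[0,1]\to\R$ is concave and Lipschitz, and $\E_{\mu'}[\phi(\Pi_1)]<\phi(\pi)$, then
\[
\E_\mu[\phi(\Pi_1)]<\E_{\mu'}[\phi(\Pi_1)].
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(f)=1$. For $a\in(0,1)$ and a prior $\rho$, Bayes' formula gives
\[
G_\rho(a):=\E_\rho[(\Pi_1-a)^+]=\max_A\int(\one_{S^+}(u)-a)\,\P_u(X_1\in A)\,\rho(du).
\]
The maximum is attained by the set of observations for which $\Pi_1>a$. By \eqref{TP}, this set is an upper half-line up to a $\nu$-null set. Let $A$ be this half-line for $\rho=\mu'$, and put $\beta(u):=\P_u(X_1\in A)$. Using the same $A$ for $\mu$, we obtain
\begin{equation}\label{calls}
G_\mu(a)-G_{\mu'}(a)\ge(1-a)\int_{S^+}\beta\,(1-f)\,d\mu+a\int_{S^-}\beta\,(f-1)\,d\mu.
\end{equation}
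The function $f-1$ has integral zero over each of $S^\pm$, so the interval $\{f\ge1\}$ meets both sets. Consequently, both for $1-f$ on $S^+$ and for $f-1$ on $S^-$, the negative values lie to the left of the positive values. As $\beta$ is non-decreasing, both integrals in \eqref{calls} are non-negative. Since $\mu'\ne\mu$, at least one is positive if $\beta$ is strictly increasing.

If $G_{\mu'}(a)>(\pi-a)^+$, then $0<\P_{\mu'}(X_1\in A)<1$. In this case $\beta$ is strictly increasing by Lemma~\ref{basic}(iii), so $G_\mu(a)>G_{\mu'}(a)$.

Now write $\phi(z)$ as an affine function minus $\int(z-a)^+\eta(da)$, where $\eta$ is a finite measure on $(0,1)$. The assumption on $\phi$ says that $\eta$ charges the set $\{a:G_{\mu'}(a)>(\pi-a)^+\}$. Hence $\int(G_\mu-G_{\mu'})\,d\eta>0$, which is the assertion.
\end{proof}

\begin{theorem}\label{expstrict}
Let $p(x|u)=e^{ux-B(u)}$ on an interval $I$, where $\nu$ is not concentrated at one point. Suppose that $\mu$ has at least three support points and that all its exponential moments are finite. If $\C_n\neq\emptyset$, then $V_n<V_{n+1}$ on $\C_n$, and
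\[
b_1(n)<b_1(n+1),\qquad b_2(n+1)<b_2(n).
\]
\end{theorem}

\begin{proof}
Write $\E_{n,\pi}$ for expectation when the posterior at time $n$ is $\mu_{n,\pi}$, and put $W_n(\pi):=c+\E_{n,\pi}[V_{n+1}(\Pi_{n+1})]$. By \eqref{bellman}, $V_n=g\wedge W_n$. The function $W_n-c$ is the cost when the first observation is free. By Corollary~\ref{convex} it is concave, and hence continuous, on $(0,1)$.

Suppose that $W_{n+1}(\pi)\le g(\pi)$, and let $\phi:=V_{n+1}$. This function is concave with $0\le\phi\le g$, so it extends to a Lipschitz function on $[0,1]$. Since $V_{n+1}\le V_{n+2}$,
\[
c+\E_{n+1,\pi}[\phi(\Pi_{n+2})]\le W_{n+1}(\pi)=\phi(\pi).
\]
As $B$ is strictly convex, the density $d\mu_{n+1,\pi}/d\mu_{n,\pi}$ is strictly log-concave. It equals $1$ at no more than two points, so the two measures differ. Lemma~\ref{strict} now gives
\[
V_n(\pi)\le c+\E_{n,\pi}[\phi(\Pi_{n+1})]<c+\E_{n+1,\pi}[\phi(\Pi_{n+2})]\le V_{n+1}(\pi).
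\]

Since $W_{n+1}\ge c$, the closure of $\C_{n+1}$ lies in $(0,1)$, and by continuity $W_{n+1}\le g$ on this closure. Hence $V_n<V_{n+1}\le g$ there, and the closure is contained in $\C_n$. This proves the claim about the boundaries if $\C_{n+1}\ne\emptyset$. If $\C_{n+1}=\emptyset$, that claim follows from $1/2\in\C_n$. Finally, on $\C_n\setminus\C_{n+1}$ we have $V_n<g=V_{n+1}$.
\end{proof}

For a two-point prior, $V_n$ does not depend on $n$, so three support points are needed.

\section{Further discussion on the assumptions}\label{sharp}

\subsection{Unimodality of the likelihood}
Within the class of models with monotone likelihood ratios, the condition in Theorem~\ref{path} is exact.

\begin{theorem}\label{iff}
Let $I$ be an interval, let the model be non-degenerate, and let $p(x|u)$ be continuous in $u$. Then the following are equivalent.
\begin{itemize}
\item[(i)] For every sample $x_1,\dots,x_n$, the likelihood $u\mapsto\prod_{k=1}^np(x_k|u)$ is unimodal.
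\item[(ii)] For every prior $\mu$, threshold $\theta_0$ and price $c>0$, and every sample for which $\mu_n$ is defined, $\pi(\mu_n)=\pi(\mu)$ implies $V(\mu_n)\ge V(\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{path} shows that (i) implies (ii). Conversely, suppose that a likelihood $L$ satisfies $L(u_2)<L(u_1)\wedge L(u_3)$ for some $u_1<u_2<u_3$. By continuity we may move $u_1$ towards $u_2$ so that $L(u_2)<L(u_1)<L(u_3)$. Restrict the parameter to these three points, take $\theta_0=u_1$, and define
\[
\rho_w:=\tfrac12\delta_{u_1}+\tfrac{1-w}2\delta_{u_2}+\tfrac w2\delta_{u_3},\qquad 0\le w<1.
\]
Choose $w\in(0,1)$ such that $(1-w)L(u_2)+wL(u_3)=L(u_1)$. The sample then updates $\rho_w$ to $\rho_{w'}$, where $w'=wL(u_3)/L(u_1)\in(w,1)$. Both measures give $H_1$ probability $1/2$. We show that $V(\rho_{w'})<V(\rho_w)$ for small $c$, so that (ii) fails.

Let $\phi(\pi):=V((1-\pi)\delta_{u_1}+\pi\delta_{u_2})$. This function is concave with $0\le\phi\le g$, and hence Lipschitz. Since $u_1$ and $u_2$ give different laws, we can choose $c$ so small that $\phi(1/2)<1/2$. Then \eqref{bellman} gives
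\[
\phi(1/2)=c+\E_{\rho_0}[\phi(\Pi_1)].
\]
Let $\rho$ charge all three points. The prior on $\{u_1,u_2\}$ with the same probability of $H_1$ has density $(1,a,0)$ with respect to $\rho$, for some $a>1$. This density is unimodal, so $V(\rho)\le\phi(\pi(\rho))$ by \eqref{intro}. We apply this bound to the posterior after one observation and then use Lemma~\ref{strict}:
\[
V(\rho_{w'})\le c+\E_{\rho_{w'}}[\phi(\Pi_1)]<c+\E_{\rho_0}[\phi(\Pi_1)]=V(\rho_0).
\]
Since $V$ is concave in the prior,
\[
V(\rho_w)\ge\Big(1-\frac w{w'}\Big)V(\rho_0)+\frac w{w'}V(\rho_{w'})>V(\rho_{w'}).\qedhere
\]
\end{proof}

\begin{example}{\bf (Failure of time monotonicity.)}
Let the observations take the values $1,2,3$. For $u=1,2,3$, let their laws be
\[
\tfrac13(1,1,1),\qquad \tfrac14(1,1,2),\qquad \tfrac1{13}(1,4,8),
\]
and interpolate linearly for the remaining $u\in[1,3]$. This model is non-degenerate and satisfies \eqref{TP}. But $p(2|u)$ takes the values $1/3$, $1/4$, $4/13$ at $u=1,2,3$, so it is not unimodal. By Theorem~\ref{iff}, Assumption~\ref{MLR} alone does not imply time monotonicity.
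\end{example}

\subsection{Monotone likelihood ratios}\label{noMLR}
In Theorem~\ref{main}, Assumption~\ref{MLR} cannot be weakened to stochastic monotonicity. Let $I=\{1,2,3\}$, $\theta_0=1$ and $0<c<1/2$. Given $\Theta=u$, let $X_k$ be uniform on the two points $u$ and $u+2$. These laws increase stochastically with $u$. Take $\mu=(\frac12,\frac14,\frac14)$ and the unimodal function $f=(1,2,0)$. Then $\mu^f=(\frac12,\frac12,0)$ and $\pi(\mu^f)=\pi(\mu)$.

Under $\mu^f$, one observation reveals $\Theta$, so $V(\mu^f)=c$. Under $\mu$, the outcome $X_1=3$ has positive probability and leaves both hypotheses possible. Hence $V(\mu)>c$ by \eqref{bellman}, and \eqref{intro} fails.

\end{document}
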